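\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}[lem]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\Tm}{T_{\max}}
\newcommand{\T}{\mathcal T}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}

\title{Global classical solutions in a fully parabolic forager--exploiter system with large populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The taxis cascade
\[
\left\{
\begin{array}{l}
u_t=\Delta u-\chi\nabla\cdot(u\nabla w),\\[2pt]
v_t=D\Delta v-\xi\nabla\cdot(v\nabla u),\\[2pt]
w_t=d\Delta w-\lambda(u+v)w-\mu w+r
\end{array}
\right.
\]
is studied under Neumann conditions in a smooth bounded domain $\Om\subset\mathbb R^2$. We show that, for all parameters and all data, the exploiter density $v$ cannot blow up as long as the forager density $u$ stays bounded. For every $d>1$ we then bound $u$ under the single condition $\chi\max\{\|w_0\|_{L^\infty(\Om)},\|r\|_{L^\infty}/\mu\}<\delta_0(d,\Om)$. The threshold is explicit in convex domains, and it tends to infinity with $d$. This yields global bounded classical solutions with no restriction on $u_0$, $v_0$, $\xi$, $D$ or $\lambda$, including cases in which the constant equilibrium is unstable. If the foragers are subject to volume filling, the same conclusion holds for every $d>0$ without any smallness condition.
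\end{abstract}

\section{Introduction}
This paper is concerned with the forager--exploiter system
\begin{equation}\label{eq}
\begin{cases}
u_t=\Delta u-\nabla\cdot(S(u)\nabla w), &(x,t)\in\Om\times(0,T),\\
v_t=D\Delta v-\xi\nabla\cdot(v\nabla u), &(x,t)\in\Om\times(0,T),\\
w_t=d\Delta w-\lambda(u+v)w-\mu w+r(x,t), &(x,t)\in\Om\times(0,T),\\
\pa_\nu u=\pa_\nu v=\pa_\nu w=0, &(x,t)\in\pa\Om\times(0,T),\\
(u,v,w)(x,0)=(u_0,v_0,w_0)(x), &x\in\Om,
\end{cases}
\end{equation}
where $\Om\subset\mathbb R^2$ is a bounded domain with smooth boundary, $D,d,\lambda>0$, $\mu\ge0$ and $\xi\in\mathbb R$. The principal example is $S(u)=\chi u$ with $\chi>0$.

The model goes back to Tania, Vanderlei, Heath and Edelstein-Keshet \cite{tania}. Foragers, with density $u$, move towards food, with density $w$. Exploiters, with density $v$, do not search for food and follow the foragers instead. Both groups consume the food, which is renewed at the rate $r$. The model was proposed because this cascade can destabilize the homogeneous state and produce oscillating patterns. Time-periodic solutions are studied in \cite{ccj1}, and according to \cite{ccj2} the Hopf bifurcation disappears in a parabolic--elliptic reduction of the system.

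If $v\equiv0$ and $\mu=r=0$, then \eqref{eq} is the chemotaxis-consumption system. It has an entropy structure, which leads to global classical solutions in the plane (see \cite{tw12}) and, as recently shown by Shi, Wang and Yang \cite{swy}, in every dimension. No such structure is known once exploiters are present. Moreover, $v$ is driven by the gradient of a quantity which is itself subject to taxis, so that $\nabla u$ is in general no better than $u\nabla w$.

Accordingly, global classical solvability for arbitrary data is known only in one dimension \cite{tw19}. In higher dimensions Winkler \cite{win19} constructed generalized solutions under a smallness condition on the nutrient. Wang and Wang \cite{ww} obtained classical solutions when the data and the production rate are small, or when the taxis is weak. Other results modify the system by superlinear degradation \cite{black,ww}, by saturation of the exploiter taxis \cite{caotao}, or by volume filling for both species \cite{liu}. To our knowledge, it has been open whether the unmodified fully parabolic system in the plane has global classical solutions when the populations and the exploiter sensitivity $\xi$ are allowed to be arbitrarily large.

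A similar lack of structure occurs in chemotaxis-fluid systems with rotational flux. There Cao \cite{cao} obtained global classical solutions under a smallness condition on the supremum of the signal $c$ alone. Her key estimate, which develops ideas from \cite{win10,tao11}, concerns $\io n^p(\delta_0-c)^{-h}$, where $n$ is the cell density. A weight depending on the bounded signal absorbs the cross-diffusion, and no cancellation is needed. The admissible $\delta_0$ tends to zero as $p\to\infty$. This is harmless in \cite{cao}, where one finite $p$ suffices. Here we need $u\in L^\infty$, because $u$ determines how strongly the exploiters are coupled to the nutrient.

Our aim is to obtain for \eqref{eq} a result of the same type as in \cite{cao}, with a condition on the supremum of the nutrient only. For this we let the weight depend on a second bounded quantity, the heat potential of $|\nabla w|^2$. One threshold then works for all large $p$.

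Throughout we assume that $S\in C^\infty([0,\infty))$ with $S(0)=0$, that $r\in C^1(\overline\Om\times[0,\infty))$, and that
\begin{equation}\label{init}
u_0,v_0,w_0\in C^3(\overline\Om)\ \text{ are nonnegative, with }\ \pa_\nu u_0=\pa_\nu v_0=\pa_\nu w_0=0\ \text{ on }\pa\Om .
\end{equation}
We also fix a number $M>0$ such that
\begin{equation}\label{M}
w_0\le M\qquad\text{and}\qquad 0\le r\le\mu M .
\end{equation}
For $d>1$ we set
\begin{equation}\label{Theta}
\Theta(d):=\Big(\frac{d+1}{d-1}\Big)^2\ln\frac{(d+1)^2}{4d}-1 .
\end{equation}
This number is positive by \eqref{Pstar} below. The main result reads as follows.

\begin{thm}\label{th1}
Let $S(u)=\chi u$ with $\chi>0$, and let $d>1$. There is $\delta_0=\delta_0(d,\Om)>0$ with the following property. If \eqref{init} and \eqref{M} hold with
\begin{equation}\label{small}
\chi M<\delta_0,
\end{equation}
then for all $D,\lambda>0$ and $\xi\in\mathbb R$, problem \eqref{eq} has a unique global classical solution, and this solution is bounded in $\Om\times(0,\infty)$. Moreover, $\delta_0(d,\Om)\to\infty$ as $d\to\infty$. If $\Om$ is convex, one can take $\delta_0=\sqrt{8\Theta(d)}$.
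\end{thm}

For instance, in a convex domain one may take $\delta_0=0.69$ if $d=2$, and $\delta_0=2.28$ if $d=10$.

\begin{remark}
Theorem \ref{th1} is not confined to the stable regime. Let $r>0$ be constant, and linearize at a positive constant equilibrium $(u_*,v_*,w_*)$. For an eigenvalue $k>0$ of the Neumann operator $-\Delta$, the characteristic polynomial is
\[
(z+k)(z+Dk)\big(z+dk+\lambda(u_*+v_*)+\mu\big)+\lambda\chi u_*w_*k\,(z+Dk+\xi v_*k).
\]
Only its constant term depends on $\xi$. By the Routh--Hurwitz criterion, it has a pair of complex roots with positive real part when $\xi$ is large. Condition \eqref{small} does not involve $\xi$.
\end{remark}

The second half of the proof of Theorem \ref{th1} needs no restriction at all.

\begin{thm}\label{th2}
Let $d>0$, let $S$ be as above, and assume \eqref{init} and \eqref{M}. If the maximal classical solution of \eqref{eq} satisfies
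\begin{equation}\label{A}
A:=\sup_{t\in[0,\Tm)}\|u(\cdot,t)\|_{L^\infty(\Om)}<\infty,
\end{equation}
then $\Tm=\infty$, and the solution is bounded in $\Om\times(0,\infty)$.
\end{thm}

As a consequence, volume filling for the foragers alone prevents blow-up in the plane.

\begin{cor}\label{cor}
Let $S(u)=\chi u(1-u)$ with $\chi>0$, and let $d>0$. If \eqref{init} and \eqref{M} hold and $u_0\le1$, then \eqref{eq} has a global bounded classical solution.
\end{cor}

We do not settle the large-data problem for $S(u)=\chi u$ completely. The case $d\le1$, which includes the normalization $d=1$ used in much of the literature, remains open, and so does the case $\chi M\ge\delta_0$. Theorem \ref{th2} reduces both to the boundedness of $u$.

Several ingredients are borrowed. Comparing the heat kernels of two diffusivities is a classical device for reaction-diffusion systems \cite{mp}. Our concave function of the potential imitates the proofs of Khasminskii's lemma and of the invariance of BMO martingales under a change of measure \cite{kaz}. The functional $\io\ln(1+v)$ was used for rotational fluxes in \cite{win15}, and together with Moser--Trudinger inequalities in \cite{heihoff}. The passage from equi-integrability to regularity follows \cite{bhn}. The new steps are the weight in Section 3, and the exclusion of concentration in Section 4 by a comparison of two density levels on a short time interval.

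The paper is organized as follows. Section 2 contains local existence and some linear estimates. In Section 3 we bound $u$ under \eqref{small}. Assuming only \eqref{A}, we prove in Section 4 that $v$ is equi-integrable, and in Section 5 that it is bounded. The main results are deduced in Section 6.

\section{Local existence and linear estimates}
We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$ and $e^{t\Delta}$ for the Neumann heat semigroup. The letter $c$ denotes positive constants which may change from line to line. They may depend on the parameters, the data and, in Sections 4 and 5, on $A$. They never depend on time or on the auxiliary numbers $\sigma$, $\tau$ and $L$.

The diffusion matrix of \eqref{eq} is triangular. The next lemma therefore follows from Amann's theory \cite{amann}, Schauder estimates and the maximum principle; compare \cite{tw19}.

\begin{lem}\label{lem:loc}
There are $\Tm\in(0,\infty]$ and a unique nonnegative solution $(u,v,w)\in (C^{2,1}(\overline\Om\times[0,\Tm)))^3$ of \eqref{eq}. If $\Tm<\infty$, then $\|(u,v,w)(\cdot,t)\|_{W^{1,4}(\Om)}$ is unbounded as $t\nearrow\Tm$. For $t\in[0,\Tm)$ we have
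\begin{equation}\label{basic}
\io u=\io u_0,\qquad \io v=\io v_0=:m,\qquad 0\le w\le M .
\end{equation}
\end{lem}

In particular, the function $h:=w_t-d\Delta w=r-\mu w-\lambda(u+v)w$ satisfies
\begin{equation}\label{h}
h\le\mu M\qquad\text{and}\qquad \|h(\cdot,t)\|_1\le c .
\end{equation}

We use the standard smoothing estimates \cite[Lemma 1.3]{win10b} and the analyticity of the semigroup on $C(\overline\Om)$ \cite{lunardi}. For $1\le p\le q\le\infty$, for $t>0$ and with some $\lambda_1>0$, they give
\begin{equation}\label{sg}
\begin{gathered}
\|\nabla e^{t\Delta}f\|_q\le c\big(1+t^{-\frac12-\frac1p+\frac1q}\big)e^{-\lambda_1t}\|f\|_p,\qquad
\|\Delta e^{t\Delta}f\|_\infty\le ct^{-1}\|f\|_\infty,\\
\|e^{t\Delta}\nabla\cdot F\|_\infty\le ct^{-\frac34}\|F\|_4\quad\text{if }F\cdot\nu=0\text{ on }\pa\Om .
\end{gathered}
\end{equation}

We also need maximal regularity in divergence form. Let $q\in(1,\infty)$, and let $y_t=\Delta y-y+\nabla\cdot F+g$ with $\pa_\nu y=F\cdot\nu=0$ on $\pa\Om$. Then
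\begin{equation}\label{mr}
\int_0^T\|\nabla y\|_q^q\le c\Big(\|y(\cdot,0)\|^q_{W^{1,q}(\Om)}+\int_0^T\big(\|F\|_q^q+\|g\|_q^q\big)\Big),
\end{equation}
with $c$ independent of $T$. This follows from maximal $L^q$ regularity for $1-\Delta$ \cite{hp}, because $\nabla(1-\Delta)^{-1/2}$ and $(1-\Delta)^{-1/2}\nabla\cdot$ are bounded in $L^q$.

\begin{lem}\label{lem:kernel}
For each $d>1$ there is $\kappa=\kappa(d,\Om)$ such that
\[
e^{t\Delta}f\le\kappa d\,e^{dt\Delta}f\qquad\text{for all }0\le f\in C(\overline\Om)\text{ and }0<t\le\tfrac1d .
\]
For large $d$, the number $\kappa$ can be chosen independently of $d$. If $\Om$ is convex, one can take $\kappa=1$.
\end{lem}

\begin{proof}
Nonnegative solutions of the Neumann heat equation in $\Om$ satisfy the parabolic Harnack inequality up to the boundary \cite{gsc}. This gives the first claim. By the same reference, the heat kernel $G$ obeys
\[
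\frac1{c_0t}e^{-c_0|x-y|^2/t}\le G(x,y,t)\le\frac{c_0}te^{-|x-y|^2/(c_0t)}\qquad\text{for }0<t\le1,
\]
with some $c_0=c_0(\Om)\ge1$. For $d\ge c_0^2$ this implies $G(x,y,t)\le c_0^2d\,G(x,y,dt)$. In a convex planar domain, the Li--Yau inequality \cite{ly} gives $\pa_t\ln G\ge-1/t$. Hence $tG(x,y,t)$ is nondecreasing in $t$.
\end{proof}

\section{A priori estimate for $u$}
In this section $S(u)=\chi u$ and $d>1$. We put
\begin{equation}\label{delta0}
\delta_0:=\sqrt{8\Theta(d)/\kappa},\qquad
\alpha:=\frac\chi{d-1},\qquad \beta:=\alpha(d+1),\qquad \gamma:=\alpha^2d .
\end{equation}
Note that $\beta^2/4-\gamma=\chi^2/4$. A partial fraction decomposition shows that
\begin{equation}\label{Pstar}
\int_\gamma^\infty\frac{s-\gamma}{s^2(s+\chi^2/4)}\,ds
=\frac4{\chi^2}\Big[\Big(1+\frac{4\gamma}{\chi^2}\Big)\ln\Big(1+\frac{\chi^2}{4\gamma}\Big)-1\Big]
=\frac{4\Theta(d)}{\chi^2}.
\end{equation}
We first construct the weight.

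\begin{lem}\label{lem:weight}
Let $0<P_*<4\Theta(d)/\chi^2$. There are a smooth function $\psi:[0,P_*]\to(\gamma,\infty)$ and $\ep>0$ such that, on $[0,P_*]$ and for all $X,Y\in\mathbb R^2$,
\begin{equation}\label{form}
(\psi-\gamma)|X|^2+\beta\psi\,X\cdot Y-(\psi'+\psi^2)|Y|^2\ge\ep\,|2\psi Y-\beta X|^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $k(s)$ be the integrand in \eqref{Pstar}. Choose $\gamma<s_1<s_0<\infty$ and $\vartheta>1$ with $\int_{s_1}^{s_0}k=\vartheta P_*$. Define $\psi(P)\in[s_1,s_0]$ by $\int_{\psi(P)}^{s_0}k=\vartheta P$. Then
\[
-\psi'=\vartheta\,\frac{\psi^2(\psi+\chi^2/4)}{\psi-\gamma}>\psi^2+\frac{\beta^2\psi^2}{4(\psi-\gamma)} .
\]
So the left side of \eqref{form} is a positive definite quadratic form. By compactness it is so uniformly on $[0,P_*]$.
\end{proof}

\begin{lem}\label{lem:u}
If $\chi M<\delta_0$, then \eqref{A} holds.
\end{lem}

\begin{remark}
The proof uses no property of $v$ other than $v\ge0$.
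\end{remark}

\begin{proof}
By assumption we can fix $\tau_0\in(0,1/d]$ such that
\[
P_*:=\kappa M^2\big(\tfrac12+\mu\tau_0\big)<\frac{4\Theta(d)}{\chi^2}.
\]
Let $t_0\in[0,\Tm)$ and $J:=[t_0,t_0+\tau_0]\cap[0,\Tm)$. All constants below are independent of $t_0$.

\emph{Step 1: a bounded potential.} For $t\in J$ let
\[
P(\cdot,t):=\int_{t_0}^te^{(t-s)\Delta}|\nabla w(\cdot,s)|^2\,ds ,
\]
so that $P_t=\Delta P+|\nabla w|^2$ and $\pa_\nu P=0$. By \eqref{basic} and \eqref{h},
\[
(\pa_t-d\Delta)\frac{w^2}2+d|\nabla w|^2=wh\le\mu M^2 .
\]
The variation-of-constants formula for $w^2/2\ge0$ therefore gives
\[
d\int_{t_0}^te^{d(t-s)\Delta}|\nabla w(\cdot,s)|^2\,ds\le\frac{M^2}2+\mu M^2\tau_0 .
\]
In view of Lemma \ref{lem:kernel}, we obtain $0\le P\le P_*$ in $\Om\times J$.

\emph{Step 2: the weighted functional.} Let $z:=ue^{\alpha w}$. Since $\alpha(d-1)=\chi$, the terms containing $\Delta w$ cancel in the equation for $z$. Using $2\alpha+\chi=\beta$ and $\alpha^2+\alpha\chi=\gamma$, we find
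\[
z_t=\Delta z-\beta\nabla w\cdot\nabla z+\gamma|\nabla w|^2z+\alpha hz .
\]
Take $\psi$ and $\ep$ from Lemma \ref{lem:weight}, let $g(P):=\exp\int_0^P\psi$, and set
\[
y:=e^{-\alpha\mu M(t-t_0)}\frac{z}{g(P)},\qquad B:=2\psi(P)\nabla P-\beta\nabla w .
\]
Then $\pa_\nu y=0$, and $c^{-1}u\le y\le cu$ in $\Om\times J$. Since $g'=\psi g$ and $g''=(\psi'+\psi^2)g$,
\begin{align*}
y_t&=\Delta y+B\cdot\nabla y-\Big[(\psi-\gamma)|\nabla w|^2+\beta\psi\nabla w\cdot\nabla P-(\psi'+\psi^2)|\nabla P|^2\Big]y+\alpha(h-\mu M)y\\
&\le\Delta y+B\cdot\nabla y-\ep|B|^2y ,
\end{align*}
where we used \eqref{form} and \eqref{h}. Testing with $y^{p-1}$ and applying Young's inequality yields
\[
\frac1p\frac d{dt}\io y^p+\Big(p-1-\frac1{4\ep}\Big)\io y^{p-2}|\nabla y|^2\le0 .
\]
Hence
\begin{equation}\label{yp}
\frac d{dt}\io y^p+2\io|\nabla y^{p/2}|^2\le0\qquad\text{for all }p\ge p_0:=2+\frac1{2\ep}.
\end{equation}
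Up to a factor depending only on time, the functional in \eqref{yp} is $\io u^p\big(e^{\alpha w}/g(P)\big)^p$. It takes the place of the functional in \cite[Lemma 3.1]{cao}.

\emph{Step 3: iteration.} By \eqref{yp}, $\|y\|_p$ is nonincreasing on $J$ for every $p\in[p_0,\infty]$. In particular,
\begin{equation}\label{within}
\|u(\cdot,t)\|_\infty\le c\|u(\cdot,t_0)\|_\infty\qquad\text{for }t\in J .
\end{equation}
Let $p\ge p_0$ and $s\in J$, and put $X(t):=\io y^{2p}(\cdot,t)$ and $Y:=\io y^p(\cdot,s)$. For $t\ge s$, Nash's inequality gives $X^2\le c(\|\nabla y^p\|_2^2+X)Y^2$. So \eqref{yp} implies $X'\le2X-X^2/(cY^2)$, and therefore
\[
\|y(\cdot,t)\|_{2p}\le\Big(\frac c{t-s}\Big)^{\frac1{2p}}\|y(\cdot,s)\|_p ,
\]
with $c$ independent of $p$. If $t_0+\tau_0<\Tm$, we apply this with $p=2^jp_0$ on consecutive intervals of length $2^{-j-1}\tau_0$, $j\ge0$. The product of the constants converges. Together with \eqref{basic}, this gives
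\[
\|u(\cdot,t_0+\tau_0)\|_\infty\le c\|u(\cdot,t_0)\|_{p_0}\le c\|u(\cdot,t_0)\|_\infty^{1-1/p_0}.
\]
Thus the numbers $\|u(\cdot,j\tau_0)\|_\infty$ with $j\tau_0<\Tm$ are bounded, and \eqref{within} completes the proof.
\end{proof}

\section{Equi-integrability of $v$}
In this section and the next, $d>0$ and $S$ are arbitrary, and we assume only \eqref{A}.

\subsection{Splitting of $\nabla u$}
We have no bound for $\nabla u$ in $L^\infty((0,\Tm);L^2(\Om))$ at this stage. However, on each short time interval, $\nabla u$ is the sum of a part inherited from the past, which is bounded on the natural scale, and a newly created part, whose energy is bounded on average.

\begin{lem}\label{lem:split}
There is $C_1>0$ with the following property. Let $t_*\in(0,\Tm)$ and $0<\sigma\le\min\{1,t_*/3\}$. Then $\nabla u=B_1+B_2$ in $\Om\times[t_*-\sigma,t_*]$, where
\[
|B_1|^2\le\frac{C_1}\sigma\qquad\text{and}\qquad\int_{t_*-\sigma}^{t_*}\io|B_2|^2\le C_1\sigma .
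\]
\end{lem}

\begin{proof}
Let $t_0:=t_*-3\sigma$ and $t_1:=t_*-2\sigma$. Put $\bar w:=e^{d(t-t_0)\Delta}w(\cdot,t_0)$ and $\tilde w:=w-\bar w$. Then $|\tilde w|\le M$, $\tilde w(\cdot,t_0)=0$ and $\tilde w_t=d\Delta\tilde w+h$. Testing with $\tilde w$ and using \eqref{h}, we get
\begin{equation}\label{wtilde}
d\int_{t_0}^{t_*}\io|\nabla\tilde w|^2\le M\int_{t_0}^{t_*}\|h\|_1\le c\sigma .
\end{equation}
By \eqref{sg},
\begin{equation}\label{wbar}
|\nabla\bar w|^2+|\Delta\bar w|\le\frac c\sigma\qquad\text{in }\Om\times[t_1,t_*].
\end{equation}

Choose $\hat S\in C_0^\infty(\mathbb R)$ with $\hat S=S$ on $[0,A]$. Let $\bar u$ be the classical solution on $[t_1,t_*]$ of
\[
\bar u_t=\Delta\bar u-\nabla\cdot(\hat S(\bar u)\nabla\bar w),\qquad\pa_\nu\bar u=0,\qquad\bar u(\cdot,t_1)=u(\cdot,t_1).
\]
The last term in this equation is bounded in modulus by $c(\sigma^{-1/2}|\nabla\bar u|+\sigma^{-1})$, thanks to \eqref{wbar}. Let $N(\rho):=\sqrt\sigma\,\|\nabla\bar u(\cdot,t_1+\sigma\rho)\|_\infty$. The variation-of-constants formula, \eqref{sg} and \eqref{A} show that
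\[
N(\rho)\le c\rho^{-\frac12}+c\int_0^\rho(\rho-\rho')^{-\frac12}\big(N(\rho')+1\big)\,d\rho'\qquad\text{for }\rho\in(0,2].
\]
By the singular Gronwall lemma \cite[Lemma 7.1.1]{henry}, $N\le c$ on $[1,2]$. Hence $B_1:=\nabla\bar u$ satisfies the first bound.

The difference $\tilde u:=u-\bar u$ vanishes at $t_1$ and solves
\[
\tilde u_t=\Delta\tilde u-\nabla\cdot\Big(\big(\hat S(u)-\hat S(\bar u)\big)\nabla\bar w+\hat S(u)\nabla\tilde w\Big),
\]
with zero flux through $\pa\Om$. Since $\hat S$ is bounded and Lipschitz continuous, \eqref{wbar} gives
\[
\frac d{dt}\io\tilde u^2+\io|\nabla\tilde u|^2\le\frac c\sigma\io\tilde u^2+c\io|\nabla\tilde w|^2 .
\]
Gronwall's lemma and \eqref{wtilde} yield the second bound for $B_2:=\nabla\tilde u$.
\end{proof}

\subsection{Decay of the tails of $v$}
For $L>0$ and $s\ge0$ let
\[
\Phi_L(s):=s-L\ln\Big(1+\frac sL\Big),\qquad
\T_L(t):=\io\Phi_L(v(\cdot,t)),\qquad f_L:=\ln\Big(1+\frac vL\Big).
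\]
The quantity $\T_L$ measures the mass of $v$ above the level $L$. Indeed, $\Phi_L(s)$ is nonincreasing in $L$, and
\begin{equation}\label{Phi1}
0\le\Phi_L(s)\le\min\Big\{s,\frac{s^2}{2L}\Big\},\qquad\qquad\Phi_L(s)\ge(1-\ln2)s\quad\text{for }s\ge L .
\end{equation}
We shall also use that
\begin{equation}\label{Phi2}
\Phi_{L/2}(s)-\Phi_L(s)=-\frac L2\ln\Big(1-\frac{s^2}{(s+L)^2}\Big)\ge\frac L2\,\frac{s^2}{(s+L)^2}.
\end{equation}

\begin{lem}\label{lem:window}
There are $\theta\in(0,1]$ and $C_2>0$ with the following property. Let $t_*\in(0,\Tm)$, $0<\tau\le\theta\min\{1,t_*/3\}$ and $I:=[t_*-\tau,t_*]$. Then for all $L>0$ and $t\in I$,
\begin{equation}\label{window}
\T_L(t_*)-\T_L(t)+\frac{DL}2\int_t^{t_*}\io|\nabla f_L|^2\le\frac12\max_I\big(\T_{L/2}-\T_L\big)+C_2L\tau .
\end{equation}
\end{lem}

\begin{proof}
Since $\Phi_L''(s)=L/(s+L)^2$, the second equation in \eqref{eq} gives
\[
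\T_L'+DL\io|\nabla f_L|^2=\xi L\io\frac v{v+L}\nabla f_L\cdot\nabla u
\le\frac{DL}2\io|\nabla f_L|^2+\frac{\xi^2L}{2D}\io\frac{v^2}{(v+L)^2}|\nabla u|^2 .
\]
Fix $\theta\in(0,1]$ with $4\xi^2C_1\theta\le D$, and apply Lemma \ref{lem:split} with $\sigma=\tau/\theta$. By \eqref{Phi2}, on $I$ the last term is at most
\[
\frac{2\xi^2C_1\theta}{D\tau}\big(\T_{L/2}-\T_L\big)+\frac{\xi^2L}D\io|B_2|^2 .
\]
An integration over $(t,t_*)$ proves \eqref{window} with $C_2:=1+\xi^2C_1/(D\theta)$.
\end{proof}

The next lemma is a form of the Moser--Trudinger inequality. Here the dimension two is essential.

\begin{lem}\label{lem:MT}
For each $\Lambda>0$ there is $C(\Lambda)>0$ such that
\[
\io(e^f-1)^2\le C(\Lambda)\io f
\]
for all nonnegative $f\in W^{1,2}(\Om)$ with $\io|\nabla f|^2\le\Lambda$ and $\io f\le1$.
\end{lem}

\begin{proof}
By Poincar\'e's inequality, $\|f\|_{W^{1,2}(\Om)}\le R$ for some $R=R(\Lambda)$. Ozawa's inequality \cite{ozawa} states that
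\[
\|\phi\|_{L^k(\mathbb R^2)}\le c\sqrt k\,\|\nabla\phi\|_{L^2(\mathbb R^2)}^{1-2/k}\|\phi\|_{L^2(\mathbb R^2)}^{2/k}\qquad\text{for }k\ge2,
\]
with $c$ independent of $k$. Applying it to an extension of $f$, we obtain
\[
\io(e^f-1)^2\le\sum_{k\ge2}\frac{2^k}{k!}\|f\|_k^k\le\|f\|_2^2\sum_{k\ge2}\frac{(2c\sqrt k)^k}{k!}R^{k-2}.
\]
The series converges, and $\|f\|_2^2\le cR\|f\|_1$ by Nash's inequality.
\end{proof}

We can now exclude concentration. The idea is to consider a time at which the concentrated mass is nearly maximal. Shortly before that time, almost none of this mass can have spread out. This bounds the dissipation in \eqref{window}, and Lemma \ref{lem:MT} then shows that the mass was not concentrated after all.

\begin{lem}\label{lem:equi}
We have $\displaystyle\lim_{L\to\infty}\ \sup_{t\in[0,\Tm)}\T_L(t)=0$.
\end{lem}

\begin{proof}
The supremum is nonincreasing in $L$ and at most $m$, so it decreases to a limit $\omega\ge0$. Suppose that $\omega>0$. Let $\Lambda:=12C_2/D$, and choose $K\ge2$ so large that
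\begin{equation}\label{K}
C(\Lambda)m<K\omega .
\end{equation}
Put $\eta:=\omega/(8K)$ and $t_0:=\min\{1,\Tm/2\}$. Since $v$ is bounded on $[0,t_0]$, \eqref{Phi1} allows us to fix $L\ge m$ so large that
\[
\T_{L/2}\le\omega+\eta\ \text{ on }[0,\Tm),\qquad
\T_L<\frac\omega2\ \text{ on }[0,t_0],\qquad
\tau:=\frac\eta{C_2L}\le\frac{\theta t_0}3 .
\]
By the definition of $\omega$ there is $t_*<\Tm$ with $\T_{KL}(t_*)\ge\omega-\eta$. Necessarily $t_*>t_0$, so Lemma \ref{lem:window} applies on $I=[t_*-\tau,t_*]$.

Let $\ell\in\{L,KL\}$ and $\Gamma_\ell:=\omega+\eta-\min_I\T_\ell$. Monotonicity in the level gives
\[
\T_\ell(t_*)\ge\omega-\eta,\qquad\T_\ell\le\T_{\ell/2}\le\omega+\eta,\qquad\max_I\big(\T_{\ell/2}-\T_\ell\big)\le\Gamma_\ell .
\]
We use \eqref{window} at the level $\ell$, first with $t$ a minimum point of $\T_\ell$ on $I$. This gives $\Gamma_\ell-2\eta\le\frac12\Gamma_\ell+C_2\ell\tau$, that is,
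\begin{equation}\label{Gamma}
\Gamma_\ell\le4\eta+2C_2\ell\tau .
\end{equation}
Taking $t=t_*-\tau$ instead, we then find
\begin{equation}\label{diss}
\frac{D\ell}2\int_I\io|\nabla f_\ell|^2\le2\eta+\frac12\Gamma_\ell+C_2\ell\tau\le4\eta+2C_2\ell\tau .
\end{equation}

For $\ell=KL$, inequality \eqref{Gamma} reads $\Gamma_{KL}\le4\eta+2K\eta\le\omega/2$. Therefore
\begin{equation}\label{lower}
\T_{KL}\ge\frac\omega2\qquad\text{throughout }I .
\end{equation}
For $\ell=L$, the right side of \eqref{diss} equals $6C_2L\tau$. So there is $t\in I$ with $\io|\nabla f_L(\cdot,t)|^2\le\Lambda$. Moreover, $\io f_L\le m/L\le1$. At this time, \eqref{Phi1}, Lemma \ref{lem:MT} and \eqref{K} yield
\[
\T_{KL}(t)\le\frac1{2KL}\io v^2=\frac L{2K}\io\big(e^{f_L}-1\big)^2\le\frac{C(\Lambda)m}{2K}<\frac\omega2 .
\]
This contradicts \eqref{lower}.
\end{proof}

\section{Boundedness of $v$}
We continue to assume \eqref{A}. Let $q\in(1,\infty)$. The function $y=e^{t/q}u$ solves
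\[
y_t=\Delta y-y-\nabla\cdot\big(e^{t/q}S(u)\nabla w\big)+\big(1+\tfrac1q\big)y .
\]
Hence \eqref{mr} and \eqref{A} imply
\begin{equation}\label{gradu}
\int_0^Te^t\|\nabla u\|_q^q\,dt\le ce^T+c\int_0^Te^t\|\nabla w\|_q^q\,dt\qquad\text{for all }T<\Tm .
\end{equation}

\subsection{Boundedness of $\|v(\cdot,t)\|_{L^2(\Om)}$}

\begin{lem}\label{lem:spacetime}
There is $C>0$ such that
\[
\int_{(T-1)_+}^T\big(\|v\|_2^2+\|\nabla u\|_4^4\big)\,dt\le C\qquad\text{for all }T<\Tm .
\]
\end{lem}

\begin{proof}
Let $H(T):=e^T+\int_0^Te^t\|v\|_2^2\,dt$. We test the third equation in \eqref{eq} with $-\Delta w$ and use $\|\nabla w\|_2^2\le M\|\Delta w\|_1$. This gives
\[
\frac d{dt}\|\nabla w\|_2^2+\|\nabla w\|_2^2+\frac d2\|\Delta w\|_2^2\le c\big(\|v\|_2^2+1\big).
\]
Since $0\le w\le M$, the Gagliardo--Nirenberg inequality and elliptic regularity give $\|\nabla w\|_4^4\le c(\|\Delta w\|_2^2+1)$. Multiplying by $e^t$, integrating and using \eqref{gradu}, we obtain
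\begin{equation}\label{uH}
\int_0^Te^t\|\nabla u\|_4^4\,dt\le cH(T).
\end{equation}

Next let $E:=\io(v+1)\ln(v+1)$ and $F:=\io|\nabla v|^2/(v+1)$. Then $0\le E\le\|v\|_2^2+m$, and
\[
E'+DF=\xi\io\frac v{v+1}\nabla v\cdot\nabla u\le\frac D2F+c\|v\|_2^2+c\|\nabla u\|_4^4 .
\]
Together with \eqref{uH}, this shows that
\begin{equation}\label{FH}
\int_0^Te^tF\,dt\le c_1H(T)
\end{equation}
with some $c_1>0$.

Let $L\ge1$. The embedding $W^{1,1}(\Om)\hookrightarrow L^2(\Om)$, the Cauchy--Schwarz inequality and \eqref{Phi1} yield
\[
\io(v-L)_+^2\le c\Big(\int_{\{v>L\}}|\nabla v|\Big)^2+cm^2\le cF\int_{\{v>L\}}v+c\le cF\,\T_L+c .
\]
By Lemma \ref{lem:equi} we can fix $L$ so large that $\|v\|_2^2\le F/(2c_1)+c$ on $[0,\Tm)$. Then \eqref{FH} gives $H(T)\le\frac12H(T)+ce^T$. Thus $H(T)\le ce^T$, and the claim follows from \eqref{uH}.
\end{proof}

\begin{lem}\label{lem:L2}
There is $C>0$ such that $\|v(\cdot,t)\|_2\le C$ for all $t\in[0,\Tm)$.
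\end{lem}

\begin{proof}
We test the second equation with $v$ and use $\|v\|_4^2\le c\|v\|_2(\|\nabla v\|_2+\|v\|_2)$. This gives
\[
\frac d{dt}\|v\|_2^2+D\|\nabla v\|_2^2\le c\|v\|_4^2\|\nabla u\|_4^2\le D\|\nabla v\|_2^2+c\big(1+\|\nabla u\|_4^4\big)\|v\|_2^2 .
\]
By Lemma \ref{lem:spacetime}, for each $t$ there is $s\in[(t-1)_+,t]$ with $\|v(\cdot,s)\|_2\le c$; if $t\le1$, we take $s=0$. Gronwall's lemma on $[s,t]$ and Lemma \ref{lem:spacetime} give the result.
\end{proof}

\subsection{Boundedness of $\|v(\cdot,t)\|_{L^\infty(\Om)}$}

\begin{lem}\label{lem:Linf}
There is $C>0$ such that $\|v(\cdot,t)\|_\infty\le C$ for all $t\in[0,\Tm)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:L2}, $\|h(\cdot,t)\|_2$ is bounded. The first estimate in \eqref{sg}, with $p=2$ and $q=8$, therefore bounds $\|\nabla w(\cdot,t)\|_8$. Consequently \eqref{gradu} gives
\[
\int_{(t-1)_+}^t\|\nabla u\|_8^8\le c\qquad\text{for all }t<\Tm .
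\]
Let $T<\Tm$ and $V:=\max_{[0,T]}\|v\|_\infty$. For $t\le T$ put $t_1:=(t-1)_+$. We have
\[
\|e^{D(t-t_1)\Delta}v(\cdot,t_1)\|_\infty\le\max\{\|v_0\|_\infty,cm\},\qquad
\|v\nabla u\|_4\le V^{\frac78}m^{\frac18}\|\nabla u\|_8 .
\]
By \eqref{sg} and H\"older's inequality,
\[
\|v(\cdot,t)\|_\infty\le c+cV^{\frac78}\int_{t_1}^t(t-s)^{-\frac34}\|\nabla u(\cdot,s)\|_8\,ds\le c+cV^{\frac78},
\]
because $\frac34\cdot\frac87<1$. Hence $V\le c+cV^{7/8}$, so that $V$ is bounded independently of $T$.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{th2}]
By \eqref{A}, \eqref{basic} and Lemma \ref{lem:Linf}, all three components are bounded in $Q:=\Om\times(0,\Tm)$. Suppose that $\Tm<\infty$. We apply parabolic $L^8$ theory \cite{lsu} to the three equations in turn, noting that functions in $W^{2,1}_8(Q)$ have bounded spatial gradients.

Since $h$ is bounded, $w\in W^{2,1}_8(Q)$. Next,
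\[
u_t=\Delta u-S'(u)\nabla w\cdot\nabla u-S(u)\Delta w
\]
is a linear equation with bounded drift and with a source in $L^8(Q)$. So $u\in W^{2,1}_8(Q)$. The same reasoning now applies to
\[
v_t=D\Delta v-\xi\nabla u\cdot\nabla v-\xi v\Delta u ,
\]
and gives $v\in W^{2,1}_8(Q)$. Hence the solution is bounded in $W^{1,\infty}(\Om)$ on $[0,\Tm)$, which contradicts Lemma \ref{lem:loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Define $\delta_0$ by \eqref{delta0}. Under \eqref{small}, Lemma \ref{lem:u} gives \eqref{A}, so Theorem \ref{th2} applies. Uniqueness is part of Lemma \ref{lem:loc}. Since $\Theta(d)\to\infty$ as $d\to\infty$, the assertions on $\delta_0$ follow from Lemma \ref{lem:kernel}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $S(1)=0$, the constant $1$ solves the first equation in \eqref{eq}. The comparison principle gives $u\le1$, and Theorem \ref{th2} applies.
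\end{proof}

\end{document}
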